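\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{xxthm}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathrm{ind}}
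\newcommand{\res}{\mathrm{res}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Brow}{B_{\mathrm{row}}}
\newcommand{\Bcol}{B_{\mathrm{col}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\supp}{supp}

\title[Recognising linear isometries operads]{Recognising equivariant linear isometries operads is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumberg and Hill asked which $N_\infty$-operads are equivalent to the linear isometries operad of a universe. We prove that this recognition problem is NP-complete, and that it is NP-hard already for cyclic groups of squarefree order. We also prove, with no complexity-theoretic hypothesis, that no first-order condition on transfer systems characterises the linear isometries operads. For cyclic groups we locate the boundary: the problem is hard on orders divisible by $6$ and on orders divisible by $10$, and for every other order we give an explicit classification. For abelian groups of rank three, hardness persists when all prime factors are large. Finally, over any finite group, the saturated transfer systems are exactly the fixed points of transfer systems of linear isometries operads, and a conjecture of Aitken on the multiplicative hull of a little discs operad fails for a group of order twelve.
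\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
Let $G$ be a finite group. A $G$-universe $\cU$ determines two operads which govern the algebra of $G$-spectra indexed on $\cU$. The \textbf{infinite little discs operad} $\cD(\cU)$ records the additive transfers, and the \textbf{linear isometries operad} $\cL(\cU)$ records the multiplicative norms. Both are $N_\infty$-operads in the sense of Blumberg and Hill \cite{BH15}. The homotopy types of $N_\infty$-operads correspond to \textbf{transfer systems}, which are certain partial orders on the subgroups of $G$, see \cite{BH15,GW18,BP21,Rub21a,Rub21b,BBR21}. Blumberg and Hill raised the question of which homotopy types are reached by the two geometric families.

For little discs the question was answered by Rubin \cite{Rub21b}. Over an abelian group, for instance, one obtains exactly the transfer systems generated by transfers $H\to G$ with $G/H$ cyclic. For linear isometries it has remained open. Call a transfer system \textbf{linear isometric} if it comes from some $\cL(\cU)$. Blumberg and Hill found a necessary condition, now called \textbf{saturation}, and most later work has asked when that condition is sufficient. After special cases in \cite{Rub21b,HMOO22,Ban25}, MacBrough \cite{Mac23} proved that it is sufficient for cyclic groups of order prime to $6$, and for abelian groups of rank two whose prime factors are large compared with their multiplicities. Cheng, Guo and Mouli \cite{CGM24} proved sufficiency for complex universes over cyclic groups of order not divisible by $6$, along with related results for real universes. On the other hand, saturation is insufficient for $C_6$ \cite{Rub21b}, for all abelian groups of rank at least three \cite{Mac23}, and for many non-abelian groups \cite{Xia24,Ait26}. Aitken \cite{Ait26} also determined the homotopy types which belong to both geometric families.

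This leaves the original question: when saturation is not enough, what should replace it? MacBrough singles out this problem in \cite[\S1]{Mac23} and expects it to be very difficult.

\subsection*{Results of this paper}
We show that, in two precise senses, nothing comparable can replace it. The \textbf{recognition problem} takes as input a group and the list of all the transfers of a transfer system, and asks whether that system is linear isometric. The input contains the whole subgroup lattice, so the following theorem owes nothing to a compressed description of transfer systems.

\begin{xxthm}[Theorem \ref{thm:hard}]\label{intro:hard}
For finite groups given by multiplication tables, the recognition problem is NP-complete. It remains so for the groups $C_6\times (C_p)^4$ with $p$ prime. For abelian groups given by their cyclic factors, it is NP-hard on each of the following classes:
\begin{enumerate}
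\item the cyclic groups of squarefree order $n$ with $\gcd(n,30)=g$, for any fixed $g\in\{6,10,30\}$;
\item the groups $(C_q)^3\times C_m$, for any fixed prime $q>10^4$, where $m$ is a product of distinct primes larger than $q$.
\end{enumerate}
\end{xxthm}

Thus there is no efficiently checkable criterion unless $\mathrm{P}=\mathrm{NP}$, and no complete system of efficiently checkable obstructions unless $\mathrm{NP}=\mathrm{coNP}$. The second class shows that small primes are not the only source of the difficulty. The rank in that class cannot be lowered: by MacBrough's theorem, every saturated transfer system on $(C_q)^2\times C_m$ is linear isometric once $q$ is large.

The second sense is unconditional. Saturation is expressed by a single sentence quantifying over subgroups, and Rubin's criterion for little discs by one quantifying over subgroups and elements. We call such a sentence a \textbf{first-order criterion}. We allow it to refer to arbitrary auxiliary relations which depend only on the group, see Definition \ref{def:firstOrder}.

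\begin{xxthm}[Theorem \ref{thm:firstOrder}]
No first-order criterion characterises the linear isometric transfer systems, even over cyclic groups of squarefree order.
\end{xxthm}

The idea behind both theorems is as follows. A universe for $C_n$ amounts to a symmetric set of residues modulo $n$, and its transfer system depends only on the moduli of the maximal residue classes which this set misses. Prescribing the transfer system therefore forces a class with a given modulus to be missing, without saying which one, and this choice serves as a Boolean variable. By the Chinese remainder theorem, such choices cannot be kept apart, and several missing classes may together cover a larger one. Forbidding the larger modulus serves as a clause. The main difficulty is that a transfer system has to be prescribed exactly, before any satisfying assignment is known. We overcome this by deleting further classes which conceal the assignment.

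For cyclic groups, the arithmetic condition in Theorem \ref{intro:hard} is sharp.

\begin{xxthm}[Theorem \ref{thm:cyclic}]\label{intro:cyclic}
If $n$ is divisible by neither $6$ nor $10$, then a saturated $C_n$ transfer system is linear isometric if and only if it satisfies two explicit divisibility conditions. In particular, the recognition problem for these groups can be solved in polynomial time.
\end{xxthm}

Both conditions are vacuous when $n$ is prime to $6$, which recovers MacBrough's theorem. Parts of Theorem \ref{intro:cyclic} may also overlap with the results on real universes in \cite{CGM24}. Its role here is to complete the dichotomy.

Our last two results concern groups which need not be abelian. The first identifies what saturation does characterise.

\begin{xxthm}[Theorem \ref{thm:fixed}]
A $G$ transfer system is saturated if and only if it is the fixed-point system $(\cT_{\cL(\cU)})^N$ for some finite group $\Gamma$ with $\Gamma/N=G$ and some $\Gamma$-universe $\cU$.
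\end{xxthm}

Aitken \cite{Ait26} proved that, for abelian $G$, the largest system of norms compatible with the transfers of $\cD(\cU)$ comes from the linear isometries operad of a certain enlargement of $\cU$, and conjectured the same for all finite groups. This is false.

\begin{xxthm}[Theorem \ref{thm:hull}]
Let $G$ be the dihedral group of order $12$, or a symmetric group $\Sigma_n$ with $n\geq5$. There is a $G$-universe $\cU$ such that $\Hull(\cT_{\cD(\cU)})$ is not linear isometric.
\end{xxthm}

\subsection*{Notation and Conventions}
Groups are finite and universes are real. We write $C_n$ for a cyclic group of equivariance and $\Z/n$ for its character group. A \textbf{coset} in an abelian group means a coset of an arbitrary subgroup, and that subgroup is its \textbf{direction}. We put $[N]=\{1,\dots,N\}$. Simplicial complexes are finite and contain the empty face.

\section{Linear isometries operads and transfer systems}

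\subsection{Saturated transfer systems}
We use the classification of $N_\infty$-operads only through the following definition and proposition.

\begin{definition}[\cite{Rub21b,BBR21}]
A \textbf{$G$ transfer system} $\cT$ is a partial order $\to$ on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and satisfies $K\cap L\to L$ whenever $K\to H$ and $L\leq H$. It is \textbf{saturated} if $K\to H$ and $K\leq L\leq H$ imply $L\to H$.
\end{definition}

A $G$-universe is an orthogonal representation of the form $U^\infty$, where $U$ is finite-dimensional and $U^G\neq0$. The $n$th space of $\cL(\cU)$ is the space of linear isometries $\cU^{\oplus n}\to\cU$.

\begin{proposition}[{\cite[Theorems 4.18 and 4.19]{BH15}}]\label{prop:BH}
Let $\cU$ be a $G$-universe and $K\leq H\leq G$. Then $K\to H$ in $\cT_{\cL(\cU)}$ if and only if $\ind_K^H\res^G_K\cU$ embeds in $\res^G_H\cU$ as a representation, and $K\to H$ in $\cT_{\cD(\cU)}$ if and only if some vector of $\cU$ has stabiliser $K$ in $H$.
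\end{proposition}

The system $\cT_{\cL(\cU)}$ is always saturated \cite{BH15,Rub21b}. Following \cite{Mac23}, call $H$ \textbf{cofibrant} for $\cT$ if $K\to H$ only for $K=H$. Given a set $\cA$ of subgroups which is closed under conjugation, define $\cT(\cA)$ by declaring that $K\to H$ when $K\leq H$ and every member of $\cA$ lying in $H$ lies in $K$. The next lemma is known, compare \cite[\S2]{Mac23}.

\begin{lemma}\label{lem:cofibrant}
The relation $\cT(\cA)$ is a saturated transfer system, and its cofibrant subgroups are the joins of subsets of $\cA$. Every saturated transfer system equals $\cT(\cA)$, where $\cA$ is its set of cofibrant subgroups.
\end{lemma}
\begin{proof}
The first sentence is immediate from the definitions. Let $\cT$ be saturated. If $K\to H$ and $L\leq H$ is cofibrant, then $K\cap L\to L$, so $L\leq K$. Conversely, suppose that $K\leq H$ contains every cofibrant subgroup of $H$. A minimal subgroup $L$ with $L\to H$ is cofibrant, so $L\leq K$, and saturation gives $K\to H$.
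\end{proof}

\subsection{Index sets and their holes}
Let $G$ be abelian, with character group $A$ written additively. Taking annihilators $H\mapsto H^\perp$ is an order-reversing bijection between the subgroups of $G$ and those of $A$. An \textbf{index set} is a subset $S\subseteq A$ with $0\in S=-S$. As in \cite{Rub21b,Mac23}, universes up to isomorphism correspond to index sets: the complexification of $\cU_S$ contains exactly the characters in $S$.

\begin{definition}
A \textbf{hole} of a subset $S\subseteq A$ is a coset disjoint from $S$. It is \textbf{maximal} if it lies in no larger hole. The group of \textbf{periods} of $S$ is $\per(S)=\{a\in A\mid S+a=S\}$.

Let $\cG$ be a set of subgroups of $A$. For $B\leq A$, let $\cl_\cG(B)$ be the intersection of the members of $\cG$ which contain $B$, the empty intersection being $A$. We say that $S$ \textbf{realises} $\cG$ if
\[
\per(S+B)=\cl_\cG(B)\qquad\text{for all }B\leq A.
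\]
Finally, put $\cT_\cG=\cT(\{D^\perp\mid D\in\cG\})$.
\end{definition}

\begin{lemma}\label{lem:holes}
Let $S\subseteq A$ be an index set.
\begin{enumerate}
\item $\cT_{\cL(\cU_S)}=\cT_\cG$ if and only if $S$ realises $\cG$.
\item $S$ realises the set of directions of its maximal holes.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K\leq H$. The characters of $H$ occurring in $\res^G_H\cU_S$ are the cosets of $H^\perp$ in $S+H^\perp$. By Frobenius reciprocity, those occurring in $\ind_K^H\res^G_K\cU_S$ are the cosets of $H^\perp$ in $S+K^\perp$. So $K\to H$ in $\cT_{\cL(\cU_S)}$ exactly when $K^\perp\leq\per(S+H^\perp)$. By definition, $K\to H$ in $\cT_\cG$ exactly when $K^\perp\leq\cl_\cG(H^\perp)$.

(2) The complement of $S+B$ is the union of the maximal holes whose direction contains $B$. It is therefore invariant under the intersection of those directions. Conversely, if it is invariant under a subgroup $B'$ and $Y$ is one of these maximal holes, then $Y+B'$ is again a hole. Hence $B'$ lies in the direction of $Y$.
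\end{proof}

\subsection{The recognition problem}
An instance of the recognition problem consists of a group $G$ and the list of all pairs $K\to H$ of a $G$ transfer system, including the pairs $H\to H$. The group is given by its multiplication table or, where we say so, by the orders of its cyclic factors of prime-power order.

\begin{proposition}\label{prop:NP}
For groups given by multiplication tables, the recognition problem lies in NP.
\end{proposition}
\begin{proof}
Let $\zeta$ be a primitive $|G|$th root of unity. As a certificate for a universe, take the sum $z\in\Q(\zeta)[G]$ of the primitive central idempotents of its complex irreducible constituents. Each coefficient of $|G|z$ is a sum of at most $|G|$ roots of unity, so $z$ has polynomial size. One checks that $z$ is a central idempotent with real coefficients and augmentation $1$, and forms the module $U=z\Q(\zeta)[G]$. By semisimplicity and Proposition \ref{prop:BH}, there is a transfer $K\to H$ exactly when the annihilator of $U$ in $\Q(\zeta)[H]$ kills $\ind_K^H\res^G_KU$. This is a problem in rational linear algebra of polynomial size, and all subgroups of $G$ are listed in the input.
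\end{proof}

\section{Encoding constraints in transfer systems}

Fix a finite abelian group $F$. In this section we turn systems of constraints on cosets in $F$ into saturated transfer systems over groups whose character group has the form $F\times V$.

\subsection{Patterns}

\begin{definition}
A \textbf{pattern} over $F$ is a simplicial complex together with a set $\Lambda(\sigma)$ of proper subgroups of $F$ for each face $\sigma$, called its \textbf{labels}, such that each vertex $v$ has exactly one label $B_v$. A subgroup $B\leq F$ is \textbf{protected} at a face $\sigma$ if it lies in no label of a non-empty subface of $\sigma$.

A \textbf{marker} is a pair $\alpha=(\sigma,B)$ with $\sigma$ a non-empty face and $B\in\Lambda(\sigma)$. Its support is $\sigma$. A \textbf{configuration} is a set $c$ of signed markers $(\alpha,\varepsilon)$, $\varepsilon=\pm1$, with pairwise disjoint supports. It is \textbf{allowed} if the union $\supp c$ of these supports is a face.
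\end{definition}

We need two notions of solution. The first can be extracted from a universe, and the second suffices to build one.

\begin{definition}
A \textbf{weak solution} of a pattern consists of an index set $\Omega\subseteq F$ which realises $\Lambda(\emptyset)$, and for each vertex $v$ a coset $R_v$ of $B_v$ which meets $\Omega$, such that
\begin{equation}\label{eq:weak}
\Big(\Omega\setminus\bigcup_{v\in\sigma}\varepsilon_vR_v\Big)+B=\Omega+B
\end{equation}
for every face $\sigma$, all signs $\varepsilon_v$, and every subgroup $B$ protected at $\sigma$.
\end{definition}

\begin{definition}
A \textbf{strong solution} consists of an index set $\Omega\subseteq F$, and for each marker $\alpha=(\sigma,B)$ a coset $R_\alpha$ of $B$, with the following properties. Here $\Omega_c=\Omega\setminus\bigcup_{(\alpha,\varepsilon)\in c}\varepsilon R_\alpha$.
\begin{enumerate}[label=(S\arabic*)]
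\item The set of directions of the maximal holes of $\Omega$ is $\Lambda(\emptyset)$.
\item Each $R_\alpha$ meets $\Omega$ and is a maximal hole of $\Omega\setminus R_\alpha$.
\item If $c$ is allowed and $Y$ is a hole of $\Omega_c$, then for some $c'\subseteq c$ there is a hole of $\Omega_{c'}$ which contains $Y$ and has direction in $\Lambda(\supp c')$.
\end{enumerate}
\end{definition}

Given (S1), condition (S3) holds automatically for a hole $Y$ which misses $\Omega$, by taking $c'=\emptyset$. It also holds when $Y\subseteq\varepsilon R_\alpha$ for a single $(\alpha,\varepsilon)\in c$, by taking $c'=\{(\alpha,\varepsilon)\}$. We call all other holes of $\Omega_c$ \textbf{composite}.

\subsection{Address groups}
The factor $V$ will specify where each marker takes effect.

\begin{definition}
An \textbf{address group} for a pattern is a finite abelian group $V$ of order prime to $|F|$, with a homomorphism $\pi_v\colon V\to Q_v$ for each vertex $v$, and an element $u_{\alpha,v}\in Q_v$ for each marker $\alpha$ whose support contains $v$. For fixed $v$, the elements $\pm u_{\alpha,v}$ are called \textbf{codes} and must be non-zero and pairwise distinct. Writing $V_\sigma=\bigcap_{v\in\sigma}\ker\pi_v$, we require:
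\begin{enumerate}[label=(A\arabic*)]
\item For each face $\sigma$, the map $V\to\prod_{v\in\sigma}Q_v$ is onto, and $V_\sigma\leq\ker\pi_w$ only if $w\in\sigma$.
\item Each coset $X\subseteq V$ has a point $y$ such that $\pi_v$ is constant on $X$ whenever $\pi_v(y)$ is a code.
\end{enumerate}
\end{definition}

A signed marker $(\alpha,\varepsilon)$ is \textbf{active} at $x\in V$ if $\pi_v(x)=\varepsilon u_{\alpha,v}$ for all $v$ in the support of $\alpha$. Since the codes are distinct, the signed markers active at $x$ form a configuration $\act(x)$. For a coset $X$ and a configuration $c$, put
\[
\act(X)=\bigcap_{x\in X}\act(x),\qquad X_c=\{x\in V\mid c\subseteq\act(x)\},
\]
and let $V^+$ be the set of $x\in V$ for which $\act(x)$ is allowed.

\begin{lemma}\label{lem:address}
In an address group, the following statements hold.
\begin{enumerate}
\item Each coset $X$ has a point $y$ with $\act(y)=\act(X)$. Hence $X$ is a hole of $V^+$ if and only if $\act(X)$ is not allowed.
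\item If $\sigma$ is a face, then no coset of $V_\sigma$ is a hole of $V^+$.
\item If $c$ is allowed, then $X_c$ is a coset of $V_{\supp c}$ and $\act(X_c)=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $y$ as in (A2), and note that subsets of allowed configurations are allowed. If $X$ is a coset of $V_\sigma$ and $w\in\supp\act(X)$, then $\pi_w$ is constant on $X$, so $w\in\sigma$ by (A1). Thus $\supp\act(X)\subseteq\sigma$, which proves (2). In (3), the set $X_c$ is non-empty by (A1), so it is a coset of $V_{\supp c}$. The configuration $\act(X_c)$ contains $c$, and we have just seen that its support is no larger. So it equals $c$.
\end{proof}

\subsection{The transfer system of a pattern}

\begin{definition}\label{def:G}
Given a pattern $\cP$ and an address group $V$, let $\cG(\cP,V)$ consist of the following subgroups of $F\times V$:
\begin{itemize}
\item $B\times V_\sigma$, for each face $\sigma$ and each $B\in\Lambda(\sigma)$;
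\item $F\times D$, for each direction $D$ of a maximal hole of $V^+$.
\end{itemize}
Let $\cT(\cP,V)=\cT_{\cG(\cP,V)}$ be the resulting saturated transfer system on the group with character group $F\times V$.
\end{definition}

No solution of the pattern enters this definition.

\begin{theorem}\label{thm:encoding}
If $\cP$ has a strong solution, then $\cT(\cP,V)$ is linear isometric. If $\cT(\cP,V)$ is linear isometric, then $\cP$ has a weak solution.
\end{theorem}
\begin{proof}
Write $\cG=\cG(\cP,V)$. Given a strong solution, put
\[
S=\{(t,x)\in F\times V\mid x\in V^+,\ t\in\Omega_{\act(x)}\}.
\]
This is an index set, because $\act(0)=\emptyset$ and negating $x$ reverses all signs in $\act(x)$. By Lemma \ref{lem:holes}, it suffices to show that the set of directions of the maximal holes of $S$ is $\cG$.

As $|F|$ and $|V|$ are coprime, each coset in $F\times V$ is a product $Y\times X$ of cosets. The fibre of $S$ over $x$ shrinks as $\act(x)$ grows. So Lemma \ref{lem:address}(1) shows that $Y\times X$ is a hole of $S$ exactly when either $\act(X)$ is not allowed, or $\act(X)$ is allowed and $Y$ is a hole of $\Omega_{\act(X)}$.

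Labels are proper subgroups, so (S3) implies that $\Omega_c\neq\emptyset$ for allowed $c$. Hence $F\times X$ is a hole of $S$ exactly when $X$ is a hole of $V^+$. The maximal holes $Y\times X$ for which $\act(X)$ is not allowed are therefore the sets $F\times X$ with $X$ a maximal hole of $V^+$. These give the members of $\cG$ of the second kind.

Suppose that $Y\times X$ is a maximal hole with $c=\act(X)$ allowed. Choose $c'\subseteq c$ and a hole $Y'\supseteq Y$ of $\Omega_{c'}$ as in (S3). By Lemma \ref{lem:address}(3), the set $Y'\times X_{c'}$ is a hole of $S$. It contains $Y\times X$, so the two are equal, and the direction is a member of $\cG$ of the first kind.

All members of the first kind occur. For $\sigma=\emptyset$ this follows from (S1), since $Y\times V$ is a maximal hole of $S$ whenever $Y$ is a maximal hole of $\Omega$. For a marker $\alpha=(\sigma,B)$, let $c=\{(\alpha,+1)\}$. Then $R_\alpha\times X_c$ is a hole with direction $B\times V_\sigma$. If a hole $Y\times X$ contains it, then $\act(X)\subseteq c$, and $\act(X)\neq\emptyset$ because $Y$ meets $\Omega$. Thus $X=X_c$, and $Y=R_\alpha$ by (S2). This proves the first statement.

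Now let $S$ be any index set which realises $\cG$. For $X\subseteq V$, let $S(X)$ be the set of $t\in F$ such that $(t,x)\in S$ for some $x\in X$, and put $\Omega=S(V)$. Let $\sigma$ be a face and $B\leq F$. By Lemma \ref{lem:address}(2) and (A1), the members of $\cG$ containing $B\times V_\sigma$ are exactly the groups $B'\times V_\tau$ with $\tau\subseteq\sigma$ and $B\leq B'\in\Lambda(\tau)$. Taking $\sigma=\emptyset$ shows that the index set $\Omega$ realises $\Lambda(\emptyset)$. If $B$ is protected at $\sigma$, then only $\tau=\emptyset$ can occur, so $S+(B\times V_\sigma)$ is invariant under $0\times V$. This means that
\begin{equation}\label{eq:protected}
S(X)+B=\Omega+B\qquad\text{for every coset $X$ of $V_\sigma$.}
\end{equation}

For a vertex $v$, the group $B_v\times\ker\pi_v$ belongs to $\cG$ and does not contain $0\times V$. So $S+(B_v\times\ker\pi_v)$ is not invariant under $0\times V$, and some coset $X_v$ of $\ker\pi_v$ has $S(X_v)+B_v\neq\Omega+B_v$. Choose a coset $R_v$ of $B_v$ which meets $\Omega$ but misses $S(X_v)$.

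Given a face $\sigma$ and signs $\varepsilon_v$, the set $X=\bigcap_{v\in\sigma}\varepsilon_vX_v$ is a coset of $V_\sigma$ by (A1). Since $S=-S$, we have $S(X)\subseteq\Omega\setminus\bigcup_{v\in\sigma}\varepsilon_vR_v$. Now \eqref{eq:protected} implies \eqref{eq:weak}.
\end{proof}

It remains to supply address groups with few subgroups. A \textbf{$\kappa$-colouring} of a pattern is a map from its vertices to $[\kappa]$ which is injective on every face.

\begin{proposition}\label{prop:address}
Fix $F$ and $\kappa$. Let $\cP$ be a $\kappa$-coloured pattern with $M\geq1$ markers, whose faces have at most $s\leq\kappa$ vertices, and put $h=1+\lceil\log_2M\rceil$. Each of the following groups can be made into an address group for $\cP$:
\begin{enumerate}
\item $V=(\Z/p)^{s+1}$, for a prime $p>\max(2M^2,|F|)$;
\item $V=\prod_{r\in J}\Z/r$, for a set $J$ of $2\kappa h$ odd primes not dividing $|F|$.
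\end{enumerate}
If the primes are bounded by a polynomial in $M$, then the transfers of $\cT(\cP,V)$ can be listed in time polynomial in $M$.
\end{proposition}
\begin{proof}
There are at most $M$ vertices. In (1), number the vertices and the markers by distinct elements $i_v$ and distinct elements $i_\alpha$ of $[M]$. Set $Q_v=\Z/p$, $\pi_v(x_0,\dots,x_s)=\sum_jx_ji_v^{\,j}$ and $u_{\alpha,v}=i_\alpha$. Any set of at most $s+1$ of these linear forms is independent, by Vandermonde's determinant, which gives (A1). If $\pi_v$ is not constant on a coset $X$, then its value is a code on a proportion at most $2M/p$ of $X$. Since $2M^2<p$, we obtain (A2).

In (2), split $J$ into sets $J_1,\dots,J_\kappa$ of size $2h$. Assign to the vertices $v$ of colour $i$ distinct $h$-element subsets $I_v\subseteq J_i$, which is possible as $\binom{2h}{h}\geq M$. Let $\pi_v$ be the projection to $Q_v=\prod_{r\in I_v}\Z/r$. Since $2^{h-1}\geq M$, the codes can be chosen with all entries $\pm1$. For a face $\sigma$, the sets $I_v$ with $v\in\sigma$ lie in different sets $J_i$. They are therefore disjoint, and their union contains no other $I_w$. This gives (A1). A coset in $V$ is obtained by fixing the coordinates in some $I\subseteq J$. Let $y$ be its point with all other coordinates zero. If $\pi_v(y)$ is a code then $I_v\subseteq I$, which gives (A2).

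In both cases $F\times V$ has polynomially many subgroups, so it is enough to list $\cG(\cP,V)$. A configuration with more than $s$ members is never allowed. By Lemma \ref{lem:address}(1), the maximal holes of $V^+$ are therefore the maximal sets among the non-empty $X_c$, where $c$ is not allowed and $|c|\leq s+1$. There are polynomially many such $c$. Each $X_c$ is defined by explicit linear equations, so emptiness and containment can be tested in polynomial time.
\end{proof}

\section{The complexity of the recognition problem}

A set of triples $\Phi\subseteq[N]^3$ is \textbf{satisfiable} if some $\beta\colon[N]\to\{0,1\}$ has $\beta(i)+\beta(j)+\beta(k)=1$ for all $(i,j,k)\in\Phi$. Deciding this is the one-in-three satisfiability problem, which is NP-complete by a theorem of Schaefer \cite{Sch78}. We shall translate $\Phi$ into patterns.

\subsection{Patterns over \texorpdfstring{$\Z/6$ and $\Z/10$}{Z/6 and Z/10}}
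Let $F=\Z/2\times\Z/r$ with $r\in\{3,5\}$. We picture $F$ as a grid. Its \textbf{rows} are the cosets of $\Brow=0\times\Z/r$ and its \textbf{columns} are the cosets of $\Bcol=\Z/2\times0$. Row $i$ and column $j$ meet in $(i,j)$.

The pattern $\cP_\Phi$ has \textbf{column vertices} $a,a',a_i$ with label $\Bcol$, and \textbf{point vertices} $b,b_i,b_i',b_i''$ with label $0$, where $i\in[N]$. Its maximal faces are the triangles
\[
\{a,a',b\},\qquad\{a_i,b_i,b\},\qquad\{a,b_i,b_i'\},\qquad\{a,b_i,b_i''\}
\]
for $i\in[N]$, and the triangles $\{a_i,b_j',b_k''\}$ for $(i,j,k)\in\Phi$. Every edge between two point vertices has the single label $\Bcol$. We put $\Lambda(\emptyset)=\{0\}$ if $r=3$, and $\Lambda(\emptyset)=\{0,\Bcol\}$ if $r=5$. There are no other labels. The seven kinds of vertex give a $7$-colouring.

The intended solutions use the index set
\[
\Omega_0=\{(0,0),(0,\pm1),(1,\pm1)\}
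\]
and read truth values from the cosets $R_v$, up to sign, as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
&\text{false}&\text{true}\\ \hline
\text{point vertex}&\{(0,1)\}&\{(1,1)\}\\
\text{column vertex}&\text{column }0&\text{column }1
\end{array}
\end{equation}
Given truth values, call a face $\sigma$ \textbf{safe} if $\Omega_0\setminus\bigcup_{v\in\sigma}\varepsilon_vR_v$ meets both rows for all signs.

\begin{lemma}\label{lem:safe}
A triangle with one column vertex is safe if and only if exactly one of its vertices is true. The triangle $\{a,a',b\}$ is safe if and only if $a$ and $a'$ are false.
\end{lemma}
\begin{proof}
Row $1$ of $\Omega_0$ can be deleted, for suitable signs, exactly when two vertices are true. Row $0$ can be deleted exactly when one vertex is a false column vertex, which removes $(0,0)$, and each of the other two is a false point vertex or a true column vertex. Both claims follow.
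\end{proof}

\begin{proposition}\label{prop:six}
If $\Phi$ is satisfiable, then $\cP_\Phi$ has a strong solution. If $\cP_\Phi$ has a weak solution, then $\Phi$ is satisfiable.
\end{proposition}
\begin{proof}
Let $\beta$ satisfy $\Phi$. Make $a,a',b$ false. Make $a_i,b_i',b_i''$ true exactly when $\beta(i)=1$, and give $b_i$ the opposite value. All faces are then safe by Lemma \ref{lem:safe}. Take $\Omega=\Omega_0$, assign cosets to the vertex markers by \eqref{eq:table}, and assign column $0$ to every edge marker.

The maximal holes of $\Omega_0$ are the point $(1,0)$ and, if $r=5$, the columns $\pm2$. This gives (S1). Neither $(0,1)$ nor $(1,1)$ is alone in its row or column of $\Omega_0$, and no column contains $\Omega_0$. This gives (S2).

For (S3), let $c$ be allowed. We claim that $\Omega_c$ meets both rows. If $c$ consists of vertex markers, this is safety. Otherwise $c$ consists of one edge marker and at most one marker of a column vertex, so one of the columns $\pm1$ survives. Thus every hole of $\Omega_c$ is a point or a column. A point is never composite. If a column $Y$ is a composite hole, then the points of $Y\cap\Omega_0$ are all removed by point vertices. No point vertex removes $(0,0)$, so $Y$ is one of the columns $\pm1$ and is removed by two point vertices. These span an edge with label $\Bcol$, and (S3) holds with $c'$ consisting of their two signed markers.

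Conversely, consider a weak solution. As $\Omega$ realises $\Lambda(\emptyset)$, it meets both rows and has no non-zero period. In particular it is not contained in column $0$. It meets all columns if $r=3$, and not all columns if $r=5$. Being symmetric, it meets exactly three columns. After an automorphism of $F$, which preserves every subgroup, these are the columns $0,\pm1$. Then $\Omega$ is one of
\[
\{(0,0),(1,\pm1)\},\qquad\{(0,0),(1,0),(t,\pm1)\}\ \ (t\in\Z/2),\qquad\Omega_0.
\]

The subgroup $\Brow$ is protected at every face, and $\Bcol$ is protected at each point vertex $v$. So by \eqref{eq:weak}, the point $R_v$ is alone neither in its row nor in its column of $\Omega$. The first set above has no such point. In the second set, we must have $R_b=\{(t,0)\}$. Neither $R_a$ nor $R_{a'}$ can be column $0$, since this would delete row $1-t$ of $\Omega$. So each is one of the columns $\pm1$, and for suitable signs the face $\{a,a',b\}$ deletes row $t$, contradicting \eqref{eq:weak}.

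Hence $\Omega=\Omega_0$. Up to sign, every $R_v$ now appears in \eqref{eq:table}, and all faces are safe. By Lemma \ref{lem:safe}, the vertex $a$ is false, so $b_i'$ and $b_i''$ have the opposite value to $b_i$. We may assume that $\Phi\neq\emptyset$. If $b$ were true, then every $b_i$ would be false, and a triangle $\{a_i,b_j',b_k''\}$ would have two true vertices. So $b$ is false, and $a_i$ also has the opposite value to $b_i$. The common value of $a_i,b_i',b_i''$ defines an assignment which satisfies $\Phi$.
\end{proof}

The edge markers are what conceals the assignment. Two point vertices can delete a column precisely when their truth values differ, and the edge marker deletes a column whether or not they do.

\subsection{Patterns with large primes}
Let $q>10^4$ be prime and $F=\F_q^2\times\F_q$. A \textbf{vertical line} is a coset of $W=0\times\F_q$. For a linear form $\ell$ on $\F_q^2$ and $t\in\F_q$, consider the plane
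\[
P(\ell,t)=\{(y,\ell(y)+t)\mid y\in\F_q^2\}.
\]
It meets each vertical line once, and $-P(\ell,t)=P(\ell,-t)$. The set $E=\{0,1,\dots,(q-1)/2\}$ represents $\F_q$ up to sign. The first part of the next lemma is an obstruction special to rank at least three, compare \cite[\S4]{Mac23}. The second part says that a little freedom of choice avoids it on any $q$ planes.

\begin{lemma}\label{lem:planes}
\leavevmode
\begin{enumerate}
\item Given $t_\ell\in\F_q$ for every form $\ell$, some $q$ of the planes $P(\ell,t_\ell)$ cover a vertical line.
\item Given forms $\ell_1,\dots,\ell_q$ and two-element subsets $E_1,\dots,E_q\subseteq E$, there are $s_j\in E_j$ such that the planes $P(\ell_j,\pm s_j)$ together cover no vertical line.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If all $q^2$ planes together cover a vertical line, then some $q$ of them do. Otherwise there is a function $f\colon\F_q^2\to\F_q$ whose graph misses every $P(\ell,t_\ell)$, so that no $f-\ell$ is onto. Count the triples $(\ell,y,y')$ with $(f-\ell)(y)=(f-\ell)(y')$. By the Cauchy--Schwarz inequality, each $\ell$ contributes at least $q^4/(q-1)>q^3+q^2$, so there are more than $q^5+q^4$ triples. But each pair $y\neq y'$ belongs to exactly $q$ triples, so their number is $q^4+q^3(q^2-1)<q^5+q^4$.

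(2) Choose the $s_j$ independently and uniformly. Fix a vertical line, and let $Z$ be the number of its points left uncovered. For a point $z$ of the line, let $d(z)$ be the number of $j$ such that $z$ lies on one of the planes $P(\ell_j,\pm s)$ with $s\in E_j$. The two choices for a given $j$ cover disjoint sets, so $z$ is uncovered with probability $2^{-d(z)}$. Since $\sum_zd(z)\leq4q$, convexity gives $\mathbb{E}Z\geq q/16$.

Changing one $s_j$ changes $Z$ by at most $2$. The bounded differences inequality \cite{McD89} then says that $\Pr(Z\leq\mathbb{E}Z-\lambda)\leq\exp(-\lambda^2/2q)$ for $\lambda>0$. Hence $\Pr(Z=0)\leq\exp(-q/512)$. There are $q^2$ vertical lines, and $q^2\exp(-q/512)<1$ for $q>10^4$.
\end{proof}

The pattern $\cQ_\Phi$ has two kinds of vertex for each form $\ell$, all with label $P(\ell,0)$. The \textbf{constants} are $\langle\ell,t,i\rangle$ with $t\in E$ and $i\in\{1,2\}$. The \textbf{variables} are $[\ell,m,j]$ with $m\in[N]$ and $j\in\{1,2,3\}$. Simulating constants by a rigid copy of the set of values is a standard device in constraint satisfaction, see \cite{BJK05}.

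A \textbf{mixed face} is a set of $q$ constants $\langle\ell_j,s_j,i_j\rangle$, with distinct forms $\ell_j$, such that the planes $P(\ell_j,\pm s_j)$ cover no vertical line. Its labels are all the subgroups of $F$ which do not contain $W$.

A \textbf{prohibition} is one of the following sets of equations in unknowns $x_{m,j}\in E$:
\begin{enumerate}[label=(P\arabic*)]
\item $x_{m,j}=t$, where $t\in E\setminus\{2j-1,2j\}$;
\item $x_{m,j}=2j-1$ and $x_{m,j'}=2j'$, where $j\neq j'$;
\item $x_{m_j,j}=2j-1+\delta_j$ for $j=1,2,3$, where $(m_1,m_2,m_3)\in\Phi$ and $\delta\in\{0,1\}^3$ has sum different from $1$.
\end{enumerate}
An assignment of the unknowns solves no prohibition exactly when $x_{m,j}=2j-1+\beta(m)$ for some $\beta$ satisfying $\Phi$. Each prohibition and each form $\ell$ determine a \textbf{parallel face}, as follows. Begin with all constants of form $\ell$. For each equation $x_{m,j}=t$ of the prohibition, insert $[\ell,m,j]$ and delete $\langle\ell,t,1\rangle$. If $t=0$, delete $\langle\ell,0,2\rangle$ as well.

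The faces of $\cQ_\Phi$ are the mixed faces, the parallel faces and their subsets. There are no further labels, and in particular $\Lambda(\emptyset)=\emptyset$. Give each constant its own colour, and colour $[\ell,m,j]$ by $(\ell,j)$. This is a colouring whose number of colours depends only on $q$.

\begin{proposition}\label{prop:large}
If $\Phi$ is satisfiable, then $\cQ_\Phi$ has a strong solution. If $\cQ_\Phi$ has a weak solution, then $\Phi$ is satisfiable.
\end{proposition}
\begin{proof}
Say that a vertex $v$ of form $\ell$ has \textbf{value} $t\in E$ if $R_v=P(\ell,\pm t)$. We shall use the following observation. Vertices of a single form cover $F$, for suitable signs, if and only if the value $0$ occurs among them and every other value occurs at least twice.

Let $\beta$ satisfy $\Phi$, and take $\Omega=F$. Give $\langle\ell,t,i\rangle$ the value $t$ and $[\ell,m,j]$ the value $2j-1+\beta(m)$. For a marker $\alpha=(\sigma,B)$ on a mixed face, put $R_\alpha=B$. Conditions (S1) and (S2) are clear.

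In each prohibition some equation $x_{m,j}=t$ fails. No other variable of the corresponding parallel face has value $t$, because the pairs $\{2j-1,2j\}$ are disjoint. So $t$ occurs on that face only once if $t\neq0$, and not at all if $t=0$. Whatever the signs, a parallel face therefore deletes fewer than $q$ distinct planes.

Now let $Y$ be a composite hole of $\Omega_c$, with $c$ allowed. Mixed faces are maximal, so a marker on a mixed face would be the only member of $c$, and there would be no composite hole. Hence $c$ consists of vertex markers. Each deleted plane contains at most $|Y|/q$ points of $Y$, so at least $q$ distinct planes are deleted. It follows that $\supp c$ is a mixed face. By the definition of such a face, $Y$ contains no vertical line, so its direction is a label of $\supp c$. This proves (S3).

Conversely, consider a weak solution. Since $\Lambda(\emptyset)=\emptyset$, we have $\Omega=F$. The subgroup $W$ is protected everywhere, so no face covers a vertical line for any choice of signs.

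We claim that for some form $\ell$, constants $\langle\ell,t,i\rangle$ and $\langle\ell,t',i'\rangle$ with $t\neq t'$ never have the same value. If not, choose for every $\ell$ such a pair of constants with a common value $t_\ell$. By Lemma \ref{lem:planes}(1), there are $q$ distinct forms whose planes $P(\ell,t_\ell)$ cover a vertical line. By Lemma \ref{lem:planes}(2), we can pick one constant from each of the corresponding $q$ pairs so as to obtain a mixed face. For suitable signs this face covers a vertical line, a contradiction.

Fix a form $\ell$ as in the claim. The sets of values taken by the pairs $\langle\ell,t,1\rangle,\langle\ell,t,2\rangle$ are $|E|$ disjoint non-empty subsets of $E$. So there is a permutation $\theta$ of $E$ such that $\langle\ell,t,i\rangle$ has value $\theta(t)$. Every $t\neq0$ appears in a prohibition of type (P1), whose face contains all constants of form $\ell$ except $\langle\ell,t,1\rangle$. If $\theta(t)$ were $0$, this face would cover $F$. Hence $\theta(0)=0$.

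Define $x_{m,j}$ by letting $\theta(x_{m,j})$ be the value of $[\ell,m,j]$. If this assignment solved a prohibition, then the corresponding parallel face of form $\ell$ would carry the value $0$ at least once and every other value twice, and so would cover $F$. Thus it solves no prohibition, and $\Phi$ is satisfiable.
\end{proof}

\subsection{Hardness and undefinability}

\begin{theorem}\label{thm:hard}
For groups given by multiplication tables, the recognition problem is NP-complete, and it remains so for the groups $C_6\times(C_p)^4$ with $p$ prime. For abelian groups given by their cyclic factors, it is NP-hard on each of the following classes:
\begin{enumerate}
\item the cyclic groups of squarefree order $n$ with $\gcd(n,30)=g$, for fixed $g\in\{6,10,30\}$;
\item the groups $(C_q)^3\times C_m$, for a fixed prime $q>10^4$, where $m$ is a product of distinct primes larger than $q$.
\end{enumerate}
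All these statements hold with the input restricted to saturated transfer systems.
\end{theorem}
\begin{proof}
Let $\cP$ be one of the patterns $\cP_\Phi$ or $\cQ_\Phi$. It has size polynomial in $N$ and a bounded number of colours. By Theorem \ref{thm:encoding} and Propositions \ref{prop:six} and \ref{prop:large}, for any address group $V$, the saturated transfer system $\cT(\cP,V)$ is linear isometric if and only if $\Phi$ is satisfiable. With $V$ as in Proposition \ref{prop:address}, this is a polynomial-time reduction.

Take $F=\Z/6$ and $V=(\Z/p)^4$, with $p$ the least prime permitted by Proposition \ref{prop:address}(1). The group has polynomial order, so its multiplication table can be written down. Together with Proposition \ref{prop:NP}, this proves the first statement.

For the other classes, use Proposition \ref{prop:address}(2). When $F$ is $\Z/6$, $\Z/10$ or $\F_q^3$ and $J$ consists of the first $2\kappa h$ primes exceeding $|F|$, we obtain class (1) with $g=6$, class (1) with $g=10$, and class (2), respectively. For $g=30$, take $F=\Z/6$ and the first $2\kappa h$ primes exceeding $3$.
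\end{proof}

\begin{definition}\label{def:firstOrder}
A \textbf{first-order criterion} is a first-order sentence whose variables range over the elements, the subgroups and the irreducible characters of $G$, and which involves the relation $\to$ and finitely many auxiliary relation symbols. The auxiliary symbols are given an arbitrary interpretation for each group $G$, independent of the transfer system.
\end{definition}

Saturation is such a criterion. So is Rubin's condition for little discs over abelian groups: whenever $K\to H$ and $h\in H\setminus K$, there is a transfer $L\to G$ with $K\leq L$, $h\notin L$ and $G/L$ cyclic. For linear isometries, we apply the standard translation of first-order sentences into circuits, see \cite{Imm99}.

\begin{theorem}\label{thm:firstOrder}
On none of the classes of groups in Theorem \ref{thm:hard} is there a first-order criterion which is satisfied by exactly the linear isometric transfer systems.
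\end{theorem}
\begin{proof}
Call a family of Boolean circuits, with unbounded fan-in, \textbf{small} if it has bounded depth and size $\exp((\log N)^{O(1)})$. H\aa stad \cite{Has86} proved that circuits of a fixed depth which compute the parity of $k$ bits have size at least $\exp(k^\delta)$ for large $k$, where $\delta>0$ depends only on the depth.

It follows that satisfiability of $\Phi\subseteq[N]^3$ has no small circuits. Indeed, given bits $\epsilon_1,\dots,\epsilon_k$, use $N=2k+2$ variables $f,t,u_i,w_i$, with $i\in\Z/k$. Include the triple $(f,f,t)$, which forces $f$ to be $0$. If $\epsilon_i=1$ include $(u_{i-1},u_i,f)$, and if $\epsilon_i=0$ include $(u_{i-1},w_i,f)$ and $(w_i,u_i,f)$. The result is satisfiable exactly when $\sum_i\epsilon_i$ is even.

Fix $N$ and one of the classes. Choose an address group $V$ for the pattern of the full set $[N]^3$, as in the proof of Theorem \ref{thm:hard}. The pattern of any $\Phi$ has the same vertices, and a subset of the faces and markers, so $V$ serves for every $\Phi$. We obtain transfer systems $\cT_\Phi$ on a single group $G$, which has $\exp((\log N)^{O(1)})$ elements, characters, subgroups and cosets.

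For each face or marker of the full pattern, its presence in the pattern of $\Phi$ is either automatic or a disjunction of statements $(i,j,k)\in\Phi$. A point $x$ lies in $V^+$ exactly when some face which is present contains the supports of all markers which are present and active at $x$. So membership of $V^+$ is computed from $\Phi$ by small circuits. The maximal holes of $V^+$, the set of subgroups in Definition \ref{def:G}, and the relation $\to$ of $\cT_\Phi$ are obtained in turn by boundedly many quantifications over points, cosets, faces and subgroups. Replacing each quantifier by a gate shows that they too have small circuits.

In the same way, a first-order criterion can be evaluated on $\cT_\Phi$ by small circuits, the auxiliary relations becoming constants. If it characterised the linear isometric transfer systems, these circuits would decide the satisfiability of $\Phi$, which is impossible.
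\end{proof}

\begin{remark}
We do not claim that the problem lies in NP when groups are given by their cyclic factors, since an index set may be much larger than the subgroup lattice. Our encoding uses two factors of coprime orders, so it says nothing about the complexity of the problem for $p$-groups.
\end{remark}

\section{The remaining cyclic groups}

Let $G=C_n$. The cosets of $C_d^\perp$ in $\Z/n$ are the residue classes modulo $d$, where $d\mid n$. By Lemma \ref{lem:cofibrant}, a saturated transfer system is determined by the set $\cC$ of orders of its cofibrant subgroups, and $\cC$ may be any set of divisors of $n$ which contains $1$ and is closed under least common multiples. Call $d\in\cC$ \textbf{irreducible} if $d>1$ and $d$ is not the least common multiple of its proper divisors in $\cC$.

Write $\cC(S)$ for the set which corresponds to $\cT_{\cL(\cU_S)}$. By Lemma \ref{lem:holes}, a divisor $d$ belongs to $\cC(S)$ exactly when $S\bmod d$ has no non-zero period. Moreover, $\cC(S)=\cC$ exactly when every maximal hole of $S$ has its modulus in $\cC$ and every irreducible member of $\cC$ is such a modulus.

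\begin{theorem}\label{thm:cyclic}
Suppose that $n$ is divisible by neither $6$ nor $10$, and let $\cT$ be a saturated $C_n$ transfer system with associated set $\cC$. Let $m\geq1$ be the largest power of $2$ or of $3$ all of whose divisors lie in $\cC$, and put $\cC'=\{d\mid md\in\cC\}$. Then $\cT$ is linear isometric if and only if the following conditions hold.
\begin{enumerate}
\item If $d$ divides $n$ and $\operatorname{lcm}(d,m)\in\cC$, then $d\in\cC$.
\item Suppose that $4\in\cC'$, and that $e_1,e_2>1$ are coprime odd numbers such that $4e_1$ and $4e_2$ are irreducible in $\cC'$. Then some member of $\cC'$ divides $2e_1e_2$ but divides neither $2e_1$ nor $2e_2$.
\end{enumerate}
\end{theorem}

For example, $\cC=\{1,3,15\}$ violates the first condition, which is the obstruction found in \cite{Rub21b}, and $\cC=\{1,4,28,44,308\}$ violates the second. We first treat the case $m=1$. The use of preferred lifts of residue classes in the proof is in the spirit of MacBrough's sub-inductors \cite{Mac23}.

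\begin{proposition}\label{prop:cyclic}
Theorem \ref{thm:cyclic} holds when $2,3\notin\cC$.
\end{proposition}
\begin{proof}
Here $\cC'=\cC$ and (1) is vacuous. Suppose that $\cC=\cC(S)$, and let $e_1,e_2$ be as in (2). Since $4\in\cC$ and $2\notin\cC$, we have $S\bmod4=\{0,\pm1\}$. There is a maximal hole $Y_i$ with modulus $4e_i$. By maximality it is not $2$ modulo $4$. Nor is it $0$ modulo $4$, since the class modulo $2e_i$ containing it would then be a hole. After changing signs, $Y_1$ is $1$ and $Y_2$ is $-1$ modulo $4$. The odd class modulo $2e_1e_2$ which agrees with $Y_i$ modulo $e_i$ for both $i$ lies in $Y_1\cup Y_2$. It therefore lies in a maximal hole, whose modulus $f\in\cC$ divides $2e_1e_2$. If $f$ divided $2e_i$, this hole would properly contain $Y_i$. So (2) holds.

Conversely, assume (2). For an odd prime $p$, write residues modulo $p^k$ uniquely as $\sum_{j=1}^kx_{p^j}\,p^{j-1}$ with integers $|x_{p^j}|<p/2$. A class modulo $d=2^ke$, with $e$ odd, is then given by its \textbf{dyadic part} modulo $2^k$ and its \textbf{digits} $x_\rho$, indexed by the prime powers $\rho>1$ dividing $e$. Reducing the modulus forgets digits, and negation changes their signs. Note that if $n$ is even, then all its odd prime factors are at least $7$.

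For each irreducible $d=2^ke$ in $\cC$, choose a prime power $\rho(d)$ which divides $d$ but divides no proper divisor of $d$ in $\cC$. Call $d$ \textbf{critical} if $4\in\cC$, $k=2$ and $e>1$. In that case $\rho(d)$ is odd. Define a class $Y_d$ modulo $d$ as follows.
\begin{itemize}
\item If $\rho(d)$ is odd, all digits are $1$ except the one at $\rho(d)$. That digit is $-1$ if $\rho(d)$ is a power of $3$, and $2$ otherwise. If $\rho(d)$ is even, all digits are $3$.
\item If $k\geq1$, the dyadic part is $1$ if $d$ is critical, is $2^{k-1}+1$ if $e=1$ and $k\geq3$, and is $2^{k-1}$ in all other cases.
\end{itemize}
When $n$ is even, all digits of all the $Y_d$ are positive. In that case we also call a class \textbf{mixed} if its modulus $f$ lies in $\cC$ and is not divisible by $4$, its digits are all non-zero and include both signs, and its dyadic part is $1$ if $f$ is even. Let $\cY$ consist of the classes $\pm Y_d$ and, when $n$ is even, the mixed classes. Let $S$ be the complement of their union. Clearly $S=-S$.

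\emph{Every hole of $S$ lies in a member of $\cY$.} Let $Z$ be a class modulo $2^jg$, with $g$ odd, which lies in no member of $\cY$. Choose $z\in Z$ whose digits vanish at the prime powers not dividing $g$, and whose dyadic part is represented by an integer $t$ with $|t|\leq2^{j-1}$. Suppose that $z$ lies in some $Y\in\cY$, with modulus $2^ke$. The digits of $Y$ are non-zero, so $e\mid g$. Since $Z\not\subseteq Y$, we must have $k>j$, and so $|t|\leq2^{k-2}$. Modulo $2^k$, neither $2^{k-1}$ nor, for $k\geq3$, $\pm(2^{k-1}+1)$ has so small a representative. Hence $j=1$, $t=\pm1$, and $Y=tY_{4e}$ with $4e$ critical.

In this situation both $t=1$ and $t=-1$ are available. If both choices give points outside $S$, then there are critical numbers $4e_1,4e_2$ with $e_i\mid g$, such that $Z$ agrees with $Y_{4e_1}$ modulo $e_1$ and with $-Y_{4e_2}$ modulo $e_2$. The signs of the digits show that $e_1$ and $e_2$ are coprime. Condition (2) provides $f\in\cC$ which divides $2e_1e_2$ and shares a prime factor with each $e_i$. The class modulo $f$ containing $Z$ is then mixed, contrary to assumption. So $Z$ meets $S$.

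Taking $Z=\Z/n$ and $z=0$ in this argument shows that $0\in S$. Thus $S$ is an index set, and its maximal holes have moduli in $\cC$.

\emph{Each $Y_d$ is a maximal hole.} It suffices to show that $Y_d$ lies in no member of $\cY$ whose modulus properly divides $d=2^ke$. Mixed classes are excluded by their negative digits. Suppose that $Y_d\subseteq\varepsilon Y_{d'}$, where $d'=2^{k'}e'$ properly divides $d$. Then $\rho(d)$ does not divide $d'$. There are three cases.

If $e'=1$, then $k'\geq2$. For $k'=2$ we have $4\in\cC$, so $Y_d$ is $0$ or $1$ modulo $4$, whereas $Y_4$ is $2$. For $k'\geq3$, the class $Y_d$ is even or is $1$ modulo $2^{k'}$, whereas $\pm(2^{k'-1}+1)$ is neither.

If $e'>1$ and $\rho(d)$ is odd, then all digits of $\varepsilon Y_{d'}$ equal $1$. But $Y_{d'}$ has a digit $2$ or $3$, unless $\rho(d')$ is a power of $3$. In the latter case $d'$ is odd and different from $3$, so $Y_{d'}$ has digits of both signs.

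If $e'>1$ and $\rho(d)$ is even, then all digits of $\varepsilon Y_{d'}$ equal $3$. So $\rho(d')$ is even, and $1\leq k'<k$. As $d$ is not critical and $e>1$, the dyadic part of $Y_d$ is $2^{k-1}$. This vanishes modulo $2^{k'}$, and the dyadic part of $Y_{d'}$ does not.

Each case is contradictory. So every irreducible member of $\cC$ is the modulus of a maximal hole, and $\cC(S)=\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
At most one of $2$ and $3$ divides $n$, so $2,3\notin\cC'$ by the choice of $m$. For $p\in\{2,3\}$, the only index set in $\Z/p$ without a non-zero period is $\{0\}$. By induction along the divisors of $m$, any index set $S$ with $\cC(S)=\cC$ therefore consists of multiples of $m$.

So consider $S=mS'$, with $S'\subseteq\Z/(n/m)$ an index set. For $d\mid n$, put $d'=\operatorname{lcm}(d,m)/m$. Multiplication by $m$ embeds $\Z/d'$ in $\Z/d$ and carries $S'\bmod d'$ onto $S\bmod d$. The periods of a non-empty subset of a subgroup lie in that subgroup, so $d\in\cC(S)$ if and only if $d'\in\cC(S')$. Hence $\cC(S)=\cC$ if and only if $\cC(S')=\cC'$ and (1) holds. Now apply Proposition \ref{prop:cyclic} to $\cC'$.
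\end{proof}

\section{Fixed points and multiplicative hulls}

In this section $G$ is an arbitrary finite group.

\subsection{Saturation and fixed points}
If $N\unlhd\Gamma$ and $\cS$ is a $\Gamma$ transfer system, then the \textbf{fixed-point system} $\cS^N$ on $\Gamma/N$ has a transfer $K/N\to H/N$ exactly when $K\to H$ in $\cS$, see \cite[\S1]{Ait26}.

\begin{theorem}\label{thm:fixed}
A $G$ transfer system $\cT$ is saturated if and only if $\cT=(\cT_{\cL(\cU)})^N$ for some finite group $\Gamma$ with $\Gamma/N=G$ and some $\Gamma$-universe $\cU$. One may take $\Gamma=N\rtimes G$ with $N$ an elementary abelian $2$-group.
\end{theorem}
\begin{proof}
Fixed points of saturated systems are clearly saturated. Conversely, let $\cT$ be saturated, and let $X$ be the disjoint union of the orbits $G/L$ over its non-trivial cofibrant subgroups $L$. Put $N=\{\pm1\}^X$ and $\Gamma=N\rtimes G$. For a coset $x\in X$, let $U_x$ be the space of real functions on $x$ with sum zero. The group $G$ acts on $\bigoplus_xU_x$ by translation, and $U_x$ is the reduced regular representation of the stabiliser $G_x$. Let $N$ act on $U_x$ through its $x$th coordinate, and trivially on $\R[G]$. This defines a $\Gamma$-universe
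\[
\cU=\Big(\R[G]\oplus\bigoplus_{x\in X}U_x\Big)^\infty.
\]

For $K\leq H\leq G$, there is a transfer $NK\to NH$ exactly when $\R[H/K]\otimes\cU$ embeds $NH$-equivariantly in $\cU$. Decompose both sides by the characters of $N$. The trivial character imposes no condition, and the coordinate characters are permuted by $H$ in the same way as the points of $X$. So the embedding exists if and only if $\R[H/K]\otimes U_x$ embeds $(H\cap G_x)$-equivariantly in $U_x^\infty$ for every $x$.

If $H\cap G_x\neq G_x$, then $U_x$ contains the regular representation of $H\cap G_x$, and the condition holds. If $G_x\leq H$, then $U_x$ contains exactly the non-trivial irreducible representations of $G_x$. The condition then says that $(\R[H/K]\otimes U_x)^{G_x}=0$, that is, that $G_x$ acts trivially on $H/K$.

The groups $G_x$ are exactly the non-trivial cofibrant subgroups, and these are closed under conjugation. Hence $NK\to NH$ if and only if every cofibrant subgroup of $H$ lies in $K$. By Lemma \ref{lem:cofibrant}, this means that $K\to H$ in $\cT$.
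\end{proof}

\subsection{The multiplicative hull of a little discs operad}
A pair of transfer systems $(\cS,\cT)$ is \textbf{compatible} if, for all $K,L\leq H$, transfers $K\to H$ in $\cS$ and $K\cap L\to K$ in $\cT$ imply a transfer $L\to H$ in $\cT$, see \cite{Cha24}. For each $\cT$ there is a largest such $\cS$, denoted $\Hull(\cT)$, see \cite{BH22}. Aitken's conjecture \cite{Ait26} asserts that $\Hull(\cT_{\cD(\cU)})=\cT_{\cL(\overline\cU)}$, where $\overline\cU$ is the largest universe with the same little discs transfer system as $\cU$. The following theorem shows that no universe can take the place of $\overline\cU$. It applies in particular to $\Sigma_2\times\Sigma_3$, which is dihedral of order $12$.

\begin{theorem}\label{thm:hull}
Let $n\geq5$, and let $G\leq\Sigma_n$ contain all permutations of $\{1,2\}$ and of $\{3,4,5\}$. Let $\cU=(\R^n)^\infty$, with $G$ permuting coordinates. Then $\Hull(\cT_{\cD(\cU)})$ is not linear isometric.
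\end{theorem}
\begin{proof}
Put $H=\langle(12)(345)\rangle$ and $J=\langle(12),(34)\rangle$. The subgroups of $H$ are the stabilisers in $H$ of the vectors $0$, $e_1$, $e_3$ and $e_1+e_3$. So every inclusion of subgroups of $H$ is a transfer of $\cT_{\cD(\cU)}$. It follows that the transfer system consisting of the identities and all inclusions inside conjugates of $H$ is compatible with $\cT_{\cD(\cU)}$. Thus the hull contains $1\to H$.

If the hull contained $1\to J$, compatibility would give $\langle(12)(34)\rangle\to J$ in $\cT_{\cD(\cU)}$. This is false, since a vector fixed by $(12)(34)$ is fixed by $(12)$.

On the other hand, $1\to H$ implies $1\to J$ in every system $\cT_{\cL(\cW)}$. This is an instance of an implication in \cite[\S4]{Ait26}, which builds on \cite{Xia24}, and it can be seen directly. If $1\to H$, then $\cW$ contains $\R[H]$, so $(345)$ acts non-trivially on both eigenspaces of $(12)$. Each eigenspace is a representation of the symmetric group on $\{3,4,5\}$, so $(34)$ cannot act on it by a scalar. Hence $\cW$ contains all four characters of $J$, and $1\to J$.
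\end{proof}

\end{document}
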